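\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\gdmm}{\ensuremath{\mathsf{GDM_M}}}
\newcommand{\Round}{\textnormal{\textsc{Round}}}

\title{Tight Integrality Gaps for Matroidal Demand Matching\\ and Column-Sparse Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Matroidal Demand Matching}, each edge of a graph has a profit and places a demand on each of its endpoints. We seek a most profitable set of edges that respects the vertex capacities and is independent in a given matroid. Ahmadian and Friggstad bounded the integrality gap of the natural LP relaxation by $\frac{25}{3}$, and by $7$, $5$ and $4$ in three special cases. We show that the gap is exactly $3$, in general and in each of these cases, and we give a deterministic polynomial-time $3$-approximation. So the matroid has no effect on the worst-case gap.

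The algorithm extends to hypergraphs whose edges have at most $k$ endpoints. There it has ratio $2k$ with an arbitrary matroid and $2k-1$ without one. The second bound shows that the natural relaxation of $k$-column-sparse packing integer programs has integrality gap exactly $2k-1$ for every $k\ge2$. It also improves on the $(2k+o(k))$-approximation of Brubach, Sankararaman, Srinivasan and Xu.
\end{abstract}

\section{Introduction}

Suppose tasks compete for resources of limited capacity, and we want to run a set of tasks of maximum total profit. How well linear programming solves this problem depends on how many resources a single task can use. We determine the exact answer when each task uses two resources, even if the chosen tasks must also obey a matroid constraint. Without the matroid, we determine it for any number of resources per task.

An instance of \textsc{Matroidal Demand Matching} (\gdmm) consists of a graph $G=(V,E)$, in which parallel edges are allowed, and a matroid $\cM$ on $E$ given by an independence oracle. A vertex $v$ has a {\bf capacity} $b_v\ge0$. An edge $e$ has a {\bf profit} $p_e\ge0$ and a {\bf demand} $d_{v,e}\ge0$ at each endpoint $v$. A set $M\subseteq E$ {\bf fits} if, at every vertex $v$, the demands of its edges sum to at most $b_v$. It is {\bf feasible} if it fits and is independent in $\cM$. The goal is a feasible set of maximum profit.

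This problem was studied by Ahmadian and Friggstad \cite{AF17}. When $\cM$ is {\bf free} (all sets are independent) and the two demands of each edge are equal, it is the \textsc{Demand Matching} problem of Shepherd and Vetta \cite{SV07}. When $G$ is bipartite and $\cM$ is a partition matroid, it captures \textsc{Coupled Placement} \cite{KMRT14}, where each job may be assigned to one of several pairs of machines.

We also consider the same problem in hypergraphs whose edges have at most $k$ endpoints. With a free matroid, this is exactly the class of $k$-column-sparse packing integer programs ($k$-CS-PIP) with binary variables.

\subsection{Statements of Results and Techniques}

We write $\delta(v)$ for the edges at $v$ and $\delta_F(v)$ for $\delta(v)\cap F$. For a vector $x$ we write $x(A)=\sum_{e\in A}x_e$. The rank function of a matroid $\cN$ is $r_\cN$, and $\cN-e$ and $\cN/e$ denote deletion and contraction. The natural relaxation is
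\begin{equation}\tag{{\bf LP-M}}\label{lp}
\max\Big\{p\cdot x:\sum_{e\in\delta(v)}d_{v,e}x_e\le b_v~~\forall v\in V,\quad x(A)\le r_\cM(A)~~\forall A\subseteq E,\quad x\ge0\Big\},
\end{equation}
and $\OPTLP$ is its value. As usual, we assume throughout that $d_{v,e}\le b_v$ for all $e\in\delta(v)$. Other edges lie in no feasible set and can be removed.

\begin{theorem}\label{thm:main}
Given an instance of \gdmm{} on a graph, we can find in deterministic polynomial time a feasible set $M$ with
\begin{itemize}
\item $p(M)\ge\OPTLP/3$ in general, and
\item $p(M)\ge(1-2\epsilon)\cdot\OPTLP$ if the edges are {\bf $\epsilon$-small} for some $0<\epsilon\le\frac13$, meaning $d_{v,e}\le\epsilon\, b_v$ for all $e\in\delta(v)$.
\end{itemize}
\end{theorem}

The main theorem of \cite{AF17} has five cases. Besides general, bipartite and $\epsilon$-small instances, it treats {\bf conflict-free} instances, in which any two edges fit together. It also treats instances with a {\bf consistent ordering}, which is an ordering of $E$ along which the demands at every vertex are nondecreasing. None of the bipartite, conflict-free or ordering assumptions lowers the gap, even if all three are imposed at once.

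\begin{theorem}\label{thm:lower}
With a free matroid, the integrality gap of \eqref{lp} is at least $3$ on bipartite, conflict-free instances that have a consistent ordering. It is at least $1+\epsilon$ on $\epsilon$-small instances, for $0<\epsilon\le1$.
\end{theorem}

The two theorems compare with \cite{AF17} as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Instances & Upper bound in \cite{AF17} & Integrality gap\\
\hline
general & $25/3$ & $3$\\
bipartite & $7$ & $3$\\
consistent ordering & $5$ & $3$\\
conflict-free & $4$ & $3$\\
$\epsilon$-small & $1+O(\epsilon^{1/3})$ & $1+\Theta(\epsilon)$\\
\hline
\end{tabular}
\end{center}
In particular, the ratio for \textsc{Coupled Placement} drops from $7$ to $3$. The upper bound in the last row is a short consequence of a lemma in \cite{AF17}. The bound of $3$ needs a different algorithm, which also handles hypergraphs.

\begin{theorem}\label{thm:hyper}
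Suppose each edge has at most $k$ endpoints, where $k\ge3$. In deterministic polynomial time we can find a feasible set $M$ with
\begin{itemize}
\item $p(M)\ge\OPTLP/(2k-1)$ if $\cM$ is free, and
\item $p(M)\ge\OPTLP/(2k)$ for an arbitrary matroid $\cM$.
\end{itemize}
\end{theorem}

A lower bound of $2k-1$ is known \cite{BKNS12}, so the integrality gap for $k$-CS-PIP is exactly $2k-1$ for every $k\ge2$. For $k\ge3$ and an arbitrary matroid, the gap lies in $[2k-1,2k]$, and we do not determine it exactly.

The algorithm in \cite{AF17} first finds an independent set that overloads the vertices and then prunes it. We instead use the fractional local ratio method \cite{BHNSS06}. The starting point is an observation of Parekh \cite{P11}: an edge with $x_e=1$ can be set aside, without reserving any capacity for it, and put back later within a factor of $3$. Such an edge can also be contracted in the matroid. The difficulty is that an extreme point need not have an integral coordinate.

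We remove this difficulty by changing the LP. Whenever a vertex has $x(\delta(v))\le2$, we \emph{replace} its capacity constraint by $x(\delta(v))\le2$. The current solution stays feasible, and Parekh's observation still applies. After these replacements every tight vertex has $x(\delta(v))\ge2$, and a count of tight constraints produces an integral coordinate.

In hypergraphs an integral coordinate may still not exist. There we bound how much an edge is obstructed by other edges, on average over $x$. A simple form of this argument gives the ratio $2k+1$. Reaching $2k-1$ and $2k$ requires a sharper inequality for a single knapsack (Lemma~\ref{lem:vertex}), combined with the count of tight constraints.

\subsection{Related Work}

For \textsc{Demand Matching}, Shepherd and Vetta \cite{SV07} proved {\bf APX}-hardness and placed the integrality gap between $3$ and $3.264$. Parekh \cite{P11} showed that it equals $3$ by iterative packing, and also treated asymmetric demands. Recently, Goemans and Pan \cite{GP26} used a stronger relaxation to obtain ratios $\frac32+\sqrt2+\epsilon$ in general graphs and $2+\epsilon$ in bipartite graphs. Their theorem concerns symmetric demands without a matroid, and we do not improve on it in that case. Pan and Goemans \cite{PG26} study bicriteria guarantees. With a matroid, the bounds of \cite{AF17} are the best we know of.

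For $k$-CS-PIP, Bansal, Korula, Nagarajan and Srinivasan \cite{BKNS12} proved an $O(k)$ bound for the natural relaxation. For a strengthened relaxation they proved an upper bound of $ek+o(k)$ and a lower bound of $2k-1$. Brubach, Sankararaman, Srinivasan and Xu \cite{BSSX20} gave a randomized $(2k+o(k))$-approximation using the strengthened relaxation. Parekh \cite{P11} obtained $2k$ for instances with a consistent ordering and asked for an extension to all of $k$-CS-PIP. Theorem~\ref{thm:hyper} provides one, and it improves the ratio in his setting as well. With a matroid, $O(k)$-approximations follow from results on submodular objectives \cite{BKNS12,CVZ14}.

Several of our tools come from earlier work. Counting along a chain of tight sets, and excluding equality by a linear dependence, is standard for degree-bounded matroids \cite{KLS12,LRS11}; such a count also appears in \cite{AF17}. Linhares, Olver, Swamy and Zenklusen \cite{LOSZ20} alter constraints during iterative rounding in a different way, to show that $3$-matroid intersection has gap $2$. Chan and Lau \cite{CL12} combined extreme points with local ratio for hypergraph matching. Cong and Zhao \cite{CZ26} did so for matchoids, and Section~\ref{sec:matroid} accounts for edges spanned in the matroid by the same closure count that they use.

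\section{A 3-Approximation for Demand Matching over Matroids}\label{sec:alg}

We describe the algorithm for edges with at most $k\ge2$ endpoints and then show that its last case never occurs in graphs. The target ratio is
\[
\rho=\begin{cases}2k-1&\text{if $k=2$ or $\cM$ is free,}\\ 2k&\text{otherwise.}\end{cases}
\]
Note that $\rho\ge k+1$.

We first normalize the instance. If $d_{v,e}=0$, detach $e$ from $v$. Discard isolated vertices and scale so that all capacities are $1$. Give each edge new private endpoints, with capacity and demand $1$, until it has exactly $k$ endpoints. None of this changes \eqref{lp} or the feasible sets, and now $0<d_{v,e}\le1$ for all $e\in\delta(v)$.

\subsection{The Rounding Algorithm}

The algorithm maintains a set $U\subseteq V$ of {\bf flattened} vertices. Let $d^U_{v,e}=\frac12$ for $v\in U$ and $d^U_{v,e}=d_{v,e}$ for $v\notin U$. Given $F\subseteq E$, a matroid $\cN$ on $F$, and profits $q\in\mathbb Q^F$ of any sign, let $\LP[F,\cN,U,q]$ be
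\[
\max\Big\{q\cdot x:\sum_{e\in\delta_F(v)}d^U_{v,e}x_e\le1~~\forall v\in V,\quad x(A)\le r_\cN(A)~~\forall A\subseteq F,\quad x\ge0\Big\}.
\]
Flattening affects only the LP. Whether a set fits is always decided by the demands $d$. We call $S\subseteq F$ {\bf $\cN$-feasible} if it fits and is independent in $\cN$.

For $e,f\in\delta_F(v)$, possibly equal, we measure how much $f$ obstructs $e$ at $v$ by
\[
c_v(e,f)=\min\bigg\{1,\ \frac{d^U_{v,f}}{1-d^U_{v,e}}\bigg\},
\]
which is read as $1$ if $d^U_{v,e}=1$. Let $c(e,f)$ be the sum of $c_v(e,f)$ over the common endpoints $v$ of $e$ and $f$.

\begin{lemma}\label{lem:block}
If $S\subseteq F$ fits, $e\in F-S$, and $S+e$ does not fit, then $\sum_{f\in S}c(e,f)\ge1$.
\end{lemma}
\begin{proof}
Some endpoint $v$ of $e$ has $\sum_{f\in\delta_S(v)}d_{v,f}>1-d_{v,e}\ge0$, so $\delta_S(v)\ne\emptyset$. We are done if $c_v(e,f)=1$ for some $f\in\delta_S(v)$, and this holds whenever $v\in U$ or $d_{v,e}=1$. Otherwise $\sum_{f\in\delta_S(v)}c_v(e,f)=\sum_{f\in\delta_S(v)}d_{v,f}/(1-d_{v,e})>1$.
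\end{proof}

For $F\neq\emptyset$, call an extreme point $x$ of $\LP[F,\cN,U,q]$ {\bf stuck} if $0<x_e<1$ for all $e\in F$ and $x(\delta_F(v))>2$ for all $v\in V-U$.

\begin{lemma}\label{lem:weights}
Let $\cN$ be a minor of $\cM$ and let $x$ be stuck. From $x$ we can compute in polynomial time a nonzero vector $w\in\mathbb Q^F_{\ge0}$ such that $\rho\cdot w(S)\ge w\cdot x$ for every maximal $\cN$-feasible set $S\subseteq F$.
\end{lemma}

For $k=2$ this holds vacuously, by Lemma~\ref{lem:never} below. For $k\ge3$ it is proved in Section~\ref{sec:hyper}. A reader interested only in graphs can ignore the last case of Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{$\Round(F,\cN,U,q)$}\label{alg}
\begin{algorithmic}
\If{$F=\emptyset$} \Return $\emptyset$
\EndIf
\State compute an optimal extreme point $x$ of $\LP[F,\cN,U,q]$
\If{some $e\in F$ has $x_e=0$} \Comment{delete}
  \State \Return $\Round(F-e,\cN-e,U,q)$
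\ElsIf{some $v\in V-U$ has $x(\delta_F(v))\le2$} \Comment{flatten}
  \State \Return $\Round(F,\cN,U+v,q)$
\ElsIf{some $e\in F$ has $x_e=1$} \Comment{contract}
  \State $w_e\gets1$, and $w_f\gets c(e,f)$ for $f\in F-e$
  \State $S\gets\Round(F-e,\cN/e,U,q-q_ew)$
  \State \Return $S+e$ if it fits, and $S$ otherwise
\Else \Comment{$x$ is stuck}
  \State let $w$ be as in Lemma~\ref{lem:weights}
  \State let $e$ minimize $q_e/w_e$ subject to $w_e>0$, and let $\lambda$ be this minimum
  \State $S\gets\Round(F-e,\cN-e,U,q-\lambda w)$
  \State \Return a maximal $\cN$-feasible subset of $F$ that contains $S$
\EndIf
\end{algorithmic}
\end{algorithm}

The initial call is $\Round(E,\cM,\emptyset,p)$. Profit vectors are restricted to the remaining edges in each recursive call. Capacities are never reduced, even when an edge is contracted.

\begin{lemma}\label{lem:ratio}
Each call $\Round(F,\cN,U,q)$ returns an $\cN$-feasible set $M$ such that $\rho\cdot q(M)$ is at least the value of $\LP[F,\cN,U,q]$. The total running time is polynomial.
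\end{lemma}
\begin{proof}
We use induction on $|F|+|V-U|$. The case $F=\emptyset$ is trivial. In the delete and flatten cases, $x$ gives a solution of the same value for the next LP, so the claim follows by induction. In the other two cases all coordinates of $x$ are positive. Hence $q\ge0$, since lowering a coordinate of negative profit would improve $x$.

Consider the contract case. For $A\subseteq F-e$ we have $x(A)\le r_\cN(A+e)-1=r_{\cN/e}(A)$, so the restriction of $x$ is feasible for the next LP. The set $S+e$ is independent in $\cN$, so $M$ is $\cN$-feasible. Let $q'=q-q_ew$. Since $q'_e=0$, induction gives $\rho\cdot q'(M)=\rho\cdot q'(S)\ge q'\cdot x$.

At each endpoint $v$ of $e$, the LP constraint and $x_e=1$ give $\sum_{f\in\delta_F(v)-e}d^U_{v,f}x_f\le1-d^U_{v,e}$. Therefore
\[
\sum_{f\in\delta_F(v)-e}c_v(e,f)\,x_f\le1,
\]
where the sum is empty if $d^U_{v,e}=1$. It follows that $w\cdot x\le1+k\le\rho$. On the other hand $w(M)\ge1$, either because $e\in M$ or by Lemma~\ref{lem:block}. So
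\[
\rho\cdot q(M)=\rho\cdot q'(M)+q_e\,\rho\cdot w(M)\ge q'\cdot x+q_e\,(w\cdot x)=q\cdot x.
\]

In the stuck case let $q'=q-\lambda w$. Then $\lambda\ge0$, $q'\ge0$ and $q'_e=0$. The restriction of $x$ is feasible for the next LP, so $\rho\cdot q'(M)\ge\rho\cdot q'(S)\ge q'\cdot x$. Lemma~\ref{lem:weights} gives $\rho\cdot w(M)\ge w\cdot x$, and we conclude as before.

There are at most $|E|+|V|$ recursive calls. Rank constraints can be separated with the independence oracle, so optimal extreme points can be found in polynomial time \cite{S03}. The polytopes do not depend on $q$, so each $x$ and $w$ has encoding length polynomial in the original input. An update $q_f\gets q_f-q_ew_f/w_e$ thus multiplies $q$ by a matrix of polynomial encoding length. There are at most $|E|$ updates, so the profits keep polynomial length.
\end{proof}

\subsection{Extreme Points}

\begin{claim}\label{clm:chain}
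Let $x$ be stuck and let $W$ be the set of vertices whose constraint is tight. There is a chain $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_t\subseteq F$ such that the indicator vectors of $A_1,\dots,A_t$ and the constraint rows of $W$ together span $\mathbb R^F$. In particular, $|F|\le t+|W|$. Moreover, $t\le|A_t|-x(A_t)$ and $t\le|F|/2$, and $t=0$ if $\cN$ is free.
\end{claim}
\begin{proof}
Take a maximal chain of sets with $x(A_i)=r_\cN(A_i)$. By uncrossing, its indicator vectors span those of all tight rank constraints \cite[Chapter 5]{LRS11}. Since $x$ is an extreme point with no zero coordinate, the first statement follows.

For each difference $D=A_i-A_{i-1}$, the number $x(D)$ is an integer with $0<x(D)<|D|$. So $|D|-x(D)\ge1$ and $|D|\ge2$, and summing over $i$ gives the two bounds on $t$. If $\cN$ is free, then $x(A)<|A|=r_\cN(A)$ for every nonempty $A$.
\end{proof}

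\begin{lemma}\label{lem:never}
If $k=2$, no extreme point is stuck.
\end{lemma}
\begin{proof}
Suppose $x$ is stuck, and take $W$ and the chain from Claim~\ref{clm:chain}. A vertex $v\in W$ has $x(\delta_F(v))=2$ if $v\in U$, and $x(\delta_F(v))>2$ otherwise. Hence
\[
|W|\le\frac12\sum_{v\in W}x(\delta_F(v))\le x(F),\qquad\qquad t\le|A_t|-x(A_t)\le|F|-x(F).
\]
Since $|F|\le t+|W|$, all four inequalities are equalities. The first gives $W\subseteq U$. The second shows that both endpoints of every edge of $F$ lie in $W$. The last gives $A_t=F$.

All nonzero entries in the rows of $W$ therefore equal $\frac12$, and these rows sum to the all-ones vector. That is the indicator vector of $A_t$. So the $t+|W|=|F|$ vectors of Claim~\ref{clm:chain} are linearly dependent, and they cannot span $\mathbb R^F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first bound follows from Lemmas~\ref{lem:ratio} and~\ref{lem:never} with $\rho=3$.

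For the second we return to the original instance and use the following result of Ahmadian and Friggstad \cite[Section 2.1]{AF17}. In a graph, one can find in deterministic polynomial time an independent set of profit at least $\OPTLP$ whose total demand at each vertex $v$ is at most $b_v+2\max_{e\in\delta(v)}d_{v,e}$.

Apply this with capacities $(1-2\epsilon)b_v$. Each edge still fits alone, since $\epsilon\le1-2\epsilon$. Scaling an optimal solution shows that the new LP has value at least $(1-2\epsilon)\OPTLP$. The resulting set has demand at most $(1-2\epsilon)b_v+2\epsilon b_v=b_v$ at each $v$, so it is feasible.
\end{proof}

\section{Demand Matching in Hypergraphs}\label{sec:hyper}

We now prove Lemma~\ref{lem:weights} for $k\ge3$. By Lemma~\ref{lem:ratio}, this proves Theorem~\ref{thm:hyper}. Fix a stuck point $x$, and let $W$ be its set of tight vertices. Throughout this section we write $d_{v,e}$ for $d^U_{v,e}$. The total obstruction of an edge $e\in F$ is
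\[
\beta_e=\sum_{f\in F-e}c(e,f)\,x_f.
\]
It is easy to check that $c_v(e,f)\le d_{v,e}+d_{v,f}$, which already gives $\sum_ex_e\beta_e\le2k\cdot x(F)$. We need a little more than this.

\subsection{An Inequality for a Single Vertex}

Call $e$ {\bf small} at $v$ if $d_{v,e}\le\frac12$, and {\bf large} at $v$ otherwise. For $e\in\delta_F(v)$ define
\begin{gather*}
h_{v,e}=c_v(e,e),\qquad\qquad \xi_{v,e}=\sum_{f\in\delta_F(v)}c_v(e,f)\,x_f-2,\\
\sigma_{v,e}=\begin{cases}0&\text{if $e$ is small at $v$,}\\ \max\big\{2d_{v,e}-1,\ \min\{1,\xi_{v,e}\}\big\}&\text{if $e$ is large at $v$.}\end{cases}
\end{gather*}
If $e$ is large at $v$, then $h_{v,e}=1$ and $\sigma_{v,e}>0$. If $e$ is small at $v$, then $h_{v,e}=d_{v,e}/(1-d_{v,e})$, and the LP constraint at $v$ gives
\begin{equation}\label{eq:small}
\xi_{v,e}\le\frac1{1-d_{v,e}}-2=h_{v,e}-1.
\end{equation}
The easy bound above says that $\xi_{v,e}$ is nonpositive on average. The next lemma says that this remains true after adding $\sigma_{v,e}$.

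\begin{lemma}\label{lem:vertex}
Every vertex $v$ satisfies $\sum_{e\in\delta_F(v)}x_e(\xi_{v,e}+\sigma_{v,e})\le0$.
\end{lemma}
\begin{proof}
In this proof all edges lie in $\delta_F(v)$, and we omit the subscript $v$ from $d,h,\xi,\sigma$. Let $L$ be the set of large edges and let $z_e=2d_e-1$. Put $\psi(y)=(1-2y)/(1-y)$. On $[0,\frac12]$ this function is decreasing and $\psi(y)\ge1-2y\ge0$. Define
\[
P=\sum_{f\notin L}x_f\,\psi(d_f),\qquad\qquad Z=\sum_{f\in L}x_fz_f.
\]
A small edge has $1-h_f=\psi(d_f)$, so by \eqref{eq:small} the small edges contribute at most $-P$. It remains to show
\begin{equation}\label{eq:goal}
\sum_{e\in L}x_e(\xi_e+\sigma_e)\le P.
\end{equation}
This is clear if $L=\emptyset$. Otherwise $v\notin U$, so $\sum_fx_f>2\ge2\sum_fd_fx_f$. Hence $P-Z\ge\sum_fx_f(1-2d_f)>0$.

\medskip\noindent\emph{A bound for each large edge.}
Let $e$ be large and $f$ small. We claim $c_v(e,f)-2d_f\le d_e\psi(d_f)$. If $d_f\ge1-d_e$, the left side is $1-2d_f=(1-d_f)\psi(d_f)\le d_e\psi(d_f)$. If $d_f<1-d_e$, it is
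\[
\frac{z_ed_f}{1-d_e}\le z_e=d_e\,\psi(1-d_e)\le d_e\,\psi(d_f).
\]
If $e$ and $f$ are both large, then $c_v(e,f)-2d_f=-z_f$. So for every $e\in L$,
\begin{equation}\label{eq:large}
\xi_e\le\sum_fx_f\big(c_v(e,f)-2d_f\big)\le d_eP-Z.
\end{equation}

\medskip\noindent\emph{The edges with $\xi_e>0$.}
Let $B=\{e\in L:\xi_e>0\}$, $\theta=x(B)$ and $Z'=\sum_{e\in L-B}x_ez_e$. An edge $e\in L-B$ has $\sigma_e=z_e$, so these edges contribute at most $Z'$ to \eqref{eq:goal}. If $B=\emptyset$ we are done, because $Z'=Z<P$. Assume $B\ne\emptyset$.

We claim $\theta\le1$. Suppose not, and let $e$ have the least demand in $B$. Then $\theta d_e\le1$, so $d_e<1$. Also $\sum_{f\notin B}d_fx_f\le1-\theta d_e$. This gives
\[
\xi_e\le\theta+\frac{1-\theta d_e}{1-d_e}-2=\frac{(1-\theta)z_e}{1-d_e}<0,
\]
contradicting $e\in B$.

\medskip\noindent\emph{Summing over $B$.}
For $e\in B$, consider the number $((1-d_e)\xi_e+z_e)/d_e$. It is at least $z_e$. It is also a convex combination of $\xi_e$ and $1$, since $(1-d_e)+z_e=d_e$. So it is at least $\sigma_e$, and \eqref{eq:large} gives
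\[
\xi_e+\sigma_e\le\frac{\xi_e+z_e}{d_e}\le P+2-\frac{1+Z}{d_e}.
\]
Let $\bar d=\sum_{e\in B}x_ed_e/\theta$. Then $\bar d\le1$ and $\theta(2\bar d-1)=Z-Z'$. By \eqref{eq:large}, each $e\in B$ has $Z\le d_eP$, so $Z\le\bar dP$. Convexity of $y\mapsto1/y$ now yields
\[
\sum_{e\in B}x_e(\xi_e+\sigma_e)\le\theta\Big(P+2-\frac{1+Z}{\bar d}\Big)=\theta P+\frac{(1-\theta)Z-Z'}{\bar d}\le P-Z'.
\]
Adding the contribution of $L-B$ proves \eqref{eq:goal}.
\end{proof}

From now on, $H_e,\xi_e,\sigma_e$ and $T_e$ denote the sums of $h_{v,e},\xi_{v,e},\sigma_{v,e}$ and $d_{v,e}$, respectively, over the $k$ endpoints $v$ of $e$. We have
\begin{equation}\label{eq:sums}
\beta_e=2k+\xi_e-H_ex_e,\qquad\sum_{e\in F}x_e(\xi_e+\sigma_e)\le0,\qquad\sum_{e\in F}x_eT_e\ge|W|.
\end{equation}
The first relation follows from the definitions and the second from Lemma~\ref{lem:vertex}. The third holds because each tight vertex contributes $1$ to the sum.

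\begin{claim}\label{clm:edge}
Every edge $e\in F$ satisfies the following.
\begin{enumerate}
\item[(a)] $T_e\le H_e\le k$ and $2T_e-\sigma_e\le\sqrt{kH_e}$.
\item[(b)] If $\sigma_e<1$, then $\xi_e\le\sigma_e+H_e-k$.
\item[(c)] If $\sigma_e>0$, then $H_e\ge1$ and $2T_e-\sigma_e\le1+\sqrt{(k-1)(H_e-1)}$.
\end{enumerate}
\end{claim}
\begin{proof}
At each endpoint, $d_{v,e}\le h_{v,e}\le1$ and $2d_{v,e}-\sigma_{v,e}\le\sqrt{h_{v,e}}$. The last inequality is $4d_{v,e}(1-d_{v,e})\le1$ if $e$ is small at $v$, and follows from the definition of $\sigma_{v,e}$ otherwise. Summing and applying Cauchy--Schwarz gives (a). If $\sigma_e>0$, then $e$ is large at some $v$, where $h_{v,e}=1$. Applying Cauchy--Schwarz to the other $k-1$ endpoints gives (c).

For (b), we sum $\xi_{v,e}\le\sigma_{v,e}+h_{v,e}-1$ over the endpoints. If $e$ is small at $v$, this is \eqref{eq:small}. If $e$ is large at $v$, then $\min\{1,\xi_{v,e}\}\le\sigma_{v,e}<1$ forces $\xi_{v,e}\le\sigma_{v,e}$.
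\end{proof}

\subsection{The Free Matroid}

\begin{lemma}\label{lem:free}
If $\cN$ is free, then some $e\in F$ has $x_e+\beta_e\le2k-1$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:sums}, every edge then satisfies
\begin{equation}\label{eq:bad}
1+\xi_e-(H_e-1)x_e>0.
\end{equation}
Define
\[
\Gamma_e=(k-1)\,x_e\big(1-\sigma_e-(H_e-1)x_e\big)+x_eT_e-1.
\]
Claim~\ref{clm:chain} gives $|W|\ge|F|$. So \eqref{eq:sums} and \eqref{eq:bad} imply
\[
\sum_{e\in F}\Gamma_e\ge(k-1)\sum_{e\in F}x_e\big(1+\xi_e-(H_e-1)x_e\big)+|W|-|F|>0.
\]
We reach a contradiction by showing $\Gamma_e\le0$ for every $e$.

Fix $e$ and omit it from the notation. Put $u=(k-1)x$ and $a=(H-1)x$, so that $\Gamma=u(1-\sigma-a)+xT-1$. We have $x\le u/2$ since $k\ge3$. Claim~\ref{clm:edge}(a) gives $a\le u$ and $xT\le a+x$.

\medskip\noindent\emph{Case 1: $\sigma\ge1$.}
Here $a\ge0$ by Claim~\ref{clm:edge}(c), and $\Gamma\le a(1-u)-(1-x)$. This is nonpositive if $u\ge1$. It is also nonpositive if $u<1$, since then $a(1-u)\le1-u\le1-x$.

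\medskip\noindent\emph{Case 2: $\sigma<1$.}
Claim~\ref{clm:edge}(b) and \eqref{eq:bad} give
\begin{equation}\label{eq:deficit}
k-H<1+\sigma-a.
\end{equation}
Since $u-a=(k-H)x\le k-H$, we get $u<2$. We also have $a\ge0$. Otherwise $H<1$, so $\sigma=0$ by Claim~\ref{clm:edge}(c), and $k-H+a=k-1+(1-H)(1-x)>1$ contradicts \eqref{eq:deficit}.

Multiply \eqref{eq:deficit} by $u$ and use $(k-H)u=(k-1)(u-a)\ge2(u-a)$. This gives
\begin{equation}\label{eq:sigmau}
\sigma u\ge u-2a+au.
\end{equation}
We use two bounds on $xT$. The first is $xT\le a+u/2$. For the second, Claim~\ref{clm:edge}(a) gives $4T\le2\sigma+k+H$, so
\[
4xT\le2\sigma x+u+a+2x\le\sigma u+2u+a.
\]
Substituting each bound into $\Gamma$ and then applying \eqref{eq:sigmau}, we obtain respectively
\begin{align}
\Gamma&\le\tfrac12u-1+a(3-2u),\label{eq:g1}\\
\Gamma&\le\tfrac34u-1+\tfrac74a(1-u).\label{eq:g2}
\end{align}
There are three possibilities.
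\begin{itemize}
\item If $u\le1$, then \eqref{eq:g2} and $a\le u$ give $\Gamma\le-\frac74u^2+\frac52u-1$. This quadratic has no real root, so it is negative.
\item If $u>1$ and $a\ge\frac12$, then \eqref{eq:g2} gives $\Gamma\le-(1+u)/8<0$.
\item If $u>1$ and $0\le a\le\frac12$, we use \eqref{eq:g1}. Its right side is linear in $a$. It equals $u/2-1<0$ at $a=0$ and $(1-u)/2<0$ at $a=\frac12$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights} when $k\ge3$ and $\cM$ is free]
Minors of a free matroid are free, so we may take $e$ from Lemma~\ref{lem:free}. Set $w_e=1$ and $w_f=c(e,f)$ for $f\ne e$. Then $w\cdot x=x_e+\beta_e\le2k-1$. If $S$ is maximal, then either $e\in S$ or $S+e$ does not fit. In both cases $w(S)\ge1$, using Lemma~\ref{lem:block}.
\end{proof}

\subsection{General Matroids}\label{sec:matroid}

A maximal set may now also exclude an edge by spanning it in the matroid. We account for this over many edges at once.

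\begin{proof}[Proof of Lemma~\ref{lem:weights} when $k\ge3$ and $\rho=2k$]
Let $C=\{e\in F:x_e+\beta_e\le2k\}$, and for $f\in F$ set
\[
w_f=(1-x_f)+x_f\cdot\mathbf 1[f\in C]+\sum_{e\in C-f}x_e\,c(e,f)>0.
\]
Let $S$ be a maximal $\cN$-feasible set. Each $e\in C$ lies in $\operatorname{span}_\cN(S)-S$, or lies in $S$, or is such that $S+e$ does not fit. The rank constraint gives $x(\operatorname{span}_\cN(S)-S)\le|S|-x(S)$. So the first terms of $w_f$, summed over $f\in S$, cover the $x$-value of edges of the first kind. The second terms cover the second kind, and by Lemma~\ref{lem:block} the third terms cover the third kind. Thus $w(S)\ge x(C)$, and it suffices to prove $w\cdot x\le2k\cdot x(C)$.

Let $\varphi_e=1+\beta_e-2k=1+\xi_e-H_ex_e$ and $m_e=\min\{1-x_e,\varphi_e\}$. An edge lies in $C$ exactly when $\varphi_e\le1-x_e$, so
\[
w\cdot x-2k\cdot x(C)=\sum_{e\in F}x_e(1-x_e)+\sum_{e\in C}x_e(x_e+\beta_e-2k)=\sum_{e\in F}x_em_e.
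\]
We show below that every edge satisfies
\begin{equation}\label{eq:matroid}
m_e+(k-1)(1-\sigma_e-H_ex_e)+2T_e-\frac1{x_e}\le0.
\end{equation}
This suffices. Indeed, Claim~\ref{clm:chain} gives $|W|\ge|F|-t\ge|F|/2$, so \eqref{eq:sums} implies
\[
\sum_{e\in F}(2x_eT_e-1)\ge0\qquad\text{and}\qquad\sum_{e\in F}x_e(1-\sigma_e-H_ex_e)\ge\sum_{e\in F}x_e\varphi_e\ge\sum_{e\in F}x_em_e.
\]
Multiplying \eqref{eq:matroid} by $x_e$ and summing then yields $k\sum_ex_em_e\le0$.

To prove \eqref{eq:matroid}, fix $e$ and omit it from the notation. If $\sigma<1$, Claim~\ref{clm:edge}(b) gives $m\le\varphi\le1+\sigma+H-k-Hx$. So the left side of \eqref{eq:matroid} is at most
\[
H+\big(2T-(k-2)\sigma\big)-\Big(kHx+\frac1x\Big)\le\sqrt{kH}+\sqrt{kH}-2\sqrt{kH}=0.
\]
Here we used $k\ge3$, Claim~\ref{clm:edge}(a) and the AM--GM inequality.

If $\sigma\ge1$, let $s=(k-1)(H-1)$. Claim~\ref{clm:edge}(c) gives $s\ge0$ and $2T\le\sigma+1+\sqrt s$. Also $m\le1-x$ and $(k-1)(1-\sigma)+\sigma\le1$. So the left side of \eqref{eq:matroid} is at most
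\[
3+\sqrt s-(k+s)x-\frac1x\le3+\sqrt s-2\sqrt{3+s}\le0.
\]
The last step holds because $4(3+s)-(3+\sqrt s)^2=3(\sqrt s-1)^2$.
\end{proof}

\section{Lower Bounds on the Integrality Gap}

All instances in this section have unit capacities and a free matroid.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n\ge2$ and $\eta=1/n^3$. Take vertices $v,u_0,u_1,\dots,u_n$ and the following edges.
\begin{itemize}
\item For each $1\le i\le n$, there are $n$ parallel edges $vu_i$ of profit $1/n^2$, with demand $\eta$ at both ends.
\item For each $1\le i\le n$, there is one more edge $e_i=vu_i$ of profit $1/n$, with demand $\eta$ at $v$ and $1-\eta$ at $u_i$.
\item There is one edge $e_0=vu_0$ of profit $1$, with demand $1-\eta$ at both ends.
\end{itemize}
The graph is bipartite, and the order of this list is a consistent ordering. At each vertex one edge has demand $1-\eta$ and all others have demand $\eta$, so the instance is conflict-free.

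The total profit is $3$, and the total demand at any vertex is at most $1+(n^2+n)\eta\le1+2/n$. Setting every variable to $1/(1+2/n)$ shows $\OPTLP\ge3/(1+2/n)$.

A feasible set containing $e_0$ has at most one other edge, so its profit is at most $1+1/n$. Now consider a feasible set without $e_0$. At each $u_i$ it either omits $e_i$, or contains $e_i$ and at most one other edge. Its profit is therefore at most $n(1/n+1/n^2)=1+1/n$. The ratio tends to $3$ as $n\to\infty$.

For $\epsilon$-small instances, let $m=\lfloor1/\epsilon\rfloor$. Take $m+1$ parallel edges of unit profit whose demands all equal $d$, where $\frac1{m+1}<d\le\epsilon$. At most $m$ edges fit, while $\OPTLP=1/d$. As $d$ tends to $\frac1{m+1}$, the ratio tends to $1+1/m\ge1+\epsilon$.
\end{proof}

For completeness, we recall the example of Bansal et al.\ \cite{BKNS12} that matches the first bound of Theorem~\ref{thm:hyper}. Index both vertices and edges by $\mathbb Z_{2k-1}$. Edge $i$ has unit profit, demand $1$ at vertex $i$, and a small demand $\eta>0$ at each of the vertices $i+1,\dots,i+k-1$. No two edges fit together, while setting every variable to $1/(1+(k-1)\eta)$ is feasible for \eqref{lp}. The ratio tends to $2k-1$ as $\eta\to0$.

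\end{document}
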